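# Asymptotic expansion of a variation with anticipative weights by Lindeberg's method

Claude

*Autonomous unpublished manuscript*

*Summary.* We give a short proof of Yoshida's asymptotic expansion of a Brownian variation with anticipative weights, for both smooth and measurable test functions. In the characteristic function, the summands are replaced one at a time by Gaussian variables. Taylor's formula and Gaussian integration by parts leave only two terms of order $n^{-1/2}$, and these give the whole random symbol. Neither the expansion theory for Skorohod integrals nor the calculus of exponents is used.

## 1 Introduction

Fix an isonormal Gaussian process $\mathbb W$ over $\mathfrak H=L^2(\mathbb R_+)$, defined on $(\Omega,\mathcal F,P)$, and put $w_t=\mathbb W(1_{[0,t]})$. We follow Nualart [8] for the derivative $D$, the divergence $\delta$, the multiple integrals $I_q$ and the space $\mathbb D^\infty$. For $1\le j\le n$, let $1_j$ be the indicator of $((j-1)/n,j/n]$, and set
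$$
r=n^{-1/2},\qquad \xi_j=\sqrt n\,\mathbb W(1_j),\qquad \nabla_jF=n\langle DF,1_j\rangle .
$$
Let $H_q$ be the monic Hermite polynomial of degree $q$. Given a finite set $\mathcal Q\subset\{2,3,\dots\}$ and random weights $a_j(q)=a_j^n(q)$, which need not be adapted, we study
$$
V_n=\sum_{q\in\mathcal Q}n^{(q-1)/2}\sum_{j=1}^na_j(q)I_q(1_j^{\otimes q})
=r\sum_{j=1}^nA_j(\xi_j),\qquad A_j(y)=\sum_{q\in\mathcal Q}a_j(q)H_q(y).
$$

Mixed normal limits of weighted Hermite variations were obtained by Nourdin and Nualart [5] and by Nourdin, Nualart and Tudor [7]. Nourdin, Nualart and Peccati [6] gave rates by interpolation. Expansions around such limits are due to Yoshida [13] for martingales and to Nualart and Yoshida [9] for Skorohod integrals.

The main result of Yoshida [14, Theorems 2.2 and 2.4] expands the joint law of $V_n$ and a reference variable $X_\infty$ with error $o(n^{-1/2})$. Its proof treats $V_n$ as a perturbed Skorohod integral and verifies the conditions of [9] by a calculus of exponents. Yamagishi and Yoshida [11] and Yamagishi [10] take the same route for fractional Brownian motion. We know of no other proof of this result.

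Our proof rests on two observations. If the summands of $V_n$ are replaced in order, integration by parts in $\xi_j$ never differentiates the remaining Hermite polynomials. Consequently, a term of Taylor degree $d$ and Hermite degree $l$ has size $r^{d+l}$. Moreover, all terms with $d+l<3$ vanish, and only two with $d+l=3$ survive.

The replacement method is Lindeberg's [4]. Bally, Caramellino and Poly [2] combined it with Malliavin regularization to obtain Edgeworth expansions for independent summands; see also [3]. Our moment bound, Lemma 3.1, is a special case of [14, Theorem 12.3], and we prove it by a shorter form of the duality and counting argument given there. Related bounds appear in Aida and Naganuma [1]. In Section 5, the truncation follows Yoshida [12], and the direction $U_n$ is the Skorohod integrand of [14].

Section 2 states the theorems and Section 3 gives the moment bound. Sections 4 and 5 contain the proofs. We state two hypotheses in the form in which the proofs in [14] use them, and Section 6 shows that the theorems fail if those hypotheses are read literally. The general perturbations in [14, Section 4] and their applications are not treated.

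## 2 Asymptotic expansion of $V_n$

As in [14], we assume throughout that
$$
\mathcal Q\cap(\mathcal Q+1)=\emptyset. \tag{2.1}
$$
If $2\notin\mathcal Q$, all weights and fields with $q=2$ are taken to be zero. For a polynomial $A$, possibly with random coefficients, $\mathsf m[A]$ denotes its integral against the standard normal density. For $(\mathsf z,\mathsf x)\in\mathbb R^2$ we write
$$
u=\mathrm i\mathsf z,\qquad v=\mathrm i\mathsf x,\qquad \lambda=1+|\mathsf z|+|\mathsf x|.
$$

### 2.1 Expansion for a smooth function

The conditions involve measurable random fields $a,\mathring a,\overset{\circ\circ}{a},\dot a,\ddot a,\ddot X_\infty$ and the variances
$$
g_j=\mathsf m[A_j^2]=\sum_qq!\,a_j(q)^2,\qquad G_n=\frac1n\sum_jg_j,\qquad G_\infty=\sum_qq!\int_0^1a(t,q)^2dt .
$$

**[A]** (i) The variables $a_j(q)$, $X_\infty$ and $G_\infty$ belong to $\mathbb D^\infty$. For all $i\ge0$ and $p>1$,
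$$
\sup_F\ \sup_{t_1,\dots,t_i\in[0,1]}\|D_{t_1}\cdots D_{t_i}F\|_p<\infty,
$$
where $F$ ranges over $X_\infty$ and all the weights $a_j^n(q)$.

(ii) With $k=\lceil nt\rceil$ and $j=\lceil ns\rceil$, the following limits hold in $dP\,dt\,ds$-measure on $\Omega\times[0,1]^2$:
$$
\begin{aligned}
a_j(q)&\to a(s,q),&\nabla_ka_j(q)&\to\mathring a(t,s,q),&\nabla_k^2a_j(q)&\to\overset{\circ\circ}{a}(t,s,q),\\
\nabla_ka_k(2)&\to\dot a(t,2),&\nabla_k^2a_k(2)&\to\ddot a(t,2),&\nabla_k^2X_\infty&\to\ddot X_\infty(t).
\end{aligned}
$$

(iii) $E|G_n-G_\infty|=o(n^{-1/2})$.

Define
$$
\mu(t)=\mathsf m\Big[\Big(\sum_qa(t,q)H_q\Big)^3\Big],\qquad
\ell(t)=\tfrac12u^2D_tG_\infty+vD_tX_\infty,
$$
$$
\ddot G(t)=2\sum_qq!\int_0^1\big\{\mathring a(t,s,q)^2+a(s,q)\overset{\circ\circ}{a}(t,s,q)\big\}ds .
$$
The random symbol is the following polynomial of degree at most five:
$$
\begin{aligned}
\mathfrak S(u,v)=\int_0^1\Big[\frac{u^3}6\mu(t)+u\Big\{&\ddot a(t,2)+2\dot a(t,2)\ell(t)\\
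&+a(t,2)\big(\ell(t)^2+\tfrac12u^2\ddot G(t)+v\ddot X_\infty(t)\big)\Big\}\Big]dt .
\end{aligned}\tag{2.2}
$$
Section 4.4 checks that this is the symbol of [14]. Let $\zeta$ be a standard normal variable independent of $\mathcal F$.

**Theorem 2.1.** *Under* [A], *uniformly for $f$ in any bounded subset of $C_b^8(\mathbb R^2)$,*
$$
E[f(V_n,X_\infty)]=E\big[f(G_\infty^{1/2}\zeta,X_\infty)\big]+n^{-1/2}E\big[\mathfrak S(\partial_z,\partial_x)f(G_\infty^{1/2}\zeta,X_\infty)\big]+o(n^{-1/2}).
$$

**Remark 2.2.** In [14], condition (iii) is printed as $G_n-G_\infty=o_p(n^{-1/2})$. Lemma 8.3 there takes it to include $\|G_n-G_\infty\|_p=O(n^{-1/2})$. These two properties imply (iii) by uniform integrability. Convergence in probability alone is insufficient; see Section 6.1.

### 2.2 Expansion for a measurable function

**[A$^\sharp$]** Condition [A] holds, together with the following.

(i$^\sharp$) For each $i\ge0$, the variables $\nabla_{k_1}\cdots\nabla_{k_i}F$, with $F$ as in [A](i), form a bounded subset of $\mathbb D^\infty$.

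(ii$^\sharp$) For some $\kappa>0$ and all $p>1$, $\|G_n-G_\infty\|_p=O(n^{-1/2-\kappa})$.

(iii$^\sharp$) $G_\infty^{-1}$ and $|DX_\infty|^{-2}$ have moments of all orders.

The approximating density is
$$
p_n(z,x)=E\Big[\big(1+r\mathfrak S(\partial_z,\partial_x)\big)^*\big\{\phi(z;0,G_\infty)\delta_x(X_\infty)\big\}\Big],
$$
where $\phi(\cdot\,;0,G)$ is the $N(0,G)$ density and $\delta_x(X_\infty)$ is Watanabe's delta function. We only use its equivalent description by the Fourier transform:
$$
\hat p_n(\mathsf z,\mathsf x):=\int e^{uz+vx}p_n(z,x)\,dz\,dx=E\big[\Psi\,(1+r\mathfrak S(u,v))\big],\qquad \Psi=e^{u^2G_\infty/2+vX_\infty}. \tag{2.3}
$$
Let $\mathcal E(M,\gamma)$ consist of the measurable functions with $|f(z,x)|\le M(1+|z|+|x|)^\gamma$.

**Theorem 2.3.** *Under* [A$^\sharp$], *$p_n$ is a Schwartz function, and for all $M,\gamma>0$,*
$$
\sup_{f\in\mathcal E(M,\gamma)}\Big|E[f(V_n,X_\infty)]-\int fp_n\,dz\,dx\Big|=o(n^{-1/2}).
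$$

**Remark 2.4.** For functionals of $(w_t)_{t\le1}$, condition (i$^\sharp$) follows from [A](i) by Minkowski's inequality. The same is true for functionals of $(w_t)_{t\le T}$ when [A](i) holds on $[0,T]$. In [14] such control of all directions is implicit: Lemma 8.2 there derives full Sobolev bounds from [A](i). It cannot be omitted; see Section 6.2.

Otherwise [A$^\sharp$] asks less than [14], which requires (ii$^\sharp$) in every Sobolev norm and assumes Sobolev bounds on the limit fields.

## 3 Basic estimates

From now on $X=X_\infty$ and $G=G_\infty$. Constants never depend on $n$, on indices in $\{1,\dots,n\}$, or on $(\mathsf z,\mathsf x)$.

Since $H_q(\xi_j)=\delta\big(H_{q-1}(\xi_j)\sqrt n\,1_j\big)$, duality gives
$$
E[FH_q(\xi_j)]=rE[(\nabla_jF)H_{q-1}(\xi_j)]\qquad(F\in\mathbb D^\infty,\ q\ge1). \tag{3.1}
$$
Also $\nabla_j\xi_k=0$ for $j\ne k$. Iterating (3.1) therefore gives
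$$
E[FH_l(\xi_k)H_m(\xi_j)]=r^{l+m}E[\nabla_k^l\nabla_j^mF]\qquad(j\neq k). \tag{3.2}
$$

Call a family of variables $b\in\mathbb D^\infty$, indexed by $n$ and possibly by other parameters, *regular* if $\|\nabla_{k_1}\cdots\nabla_{k_i}b\|_p$ is bounded uniformly in all indices, for each $i\ge0$ and $p>1$. The weights and $X$ are regular by [A](i), because $\nabla_k$ is an average of the $D_t$. Regularity is preserved by finite sums, products, averages and the operators $\nabla_k$.

**Lemma 3.1.** *If $(b_{j_1,\dots,j_m})$ is regular and $q_1,\dots,q_m\ge1$, then*
$$
r^m\sum_{j_1,\dots,j_m=1}^nb_{j_1,\dots,j_m}H_{q_1}(\xi_{j_1})\cdots H_{q_m}(\xi_{j_m})
$$
*is bounded in every $L^p$.*

*Proof.* An even power of such a sum has the same form, so it suffices to bound the expectation. Suppose that exactly $s$ values occur only once in $(j_1,\dots,j_m)$. Apply (3.1) once at each of them. The derivatives fall only on $b$, so this term has expectation $O(r^s)$. Such a tuple has at most $s+(m-s)/2$ distinct entries. Hence there are $O(n^{(m+s)/2})=O(r^{-m-s})$ such tuples. ∎

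In particular, $V_n$ is bounded in every $L^p$.

## 4 Proof of Theorem 2.1

### 4.1 The characteristic function

Put $\Psi_n=e^{u^2G_n/2+vX}$ and $\mu_j=\mathsf m[A_j^3]$. Define $\mathfrak T_n$ by
$$
\Psi_n\mathfrak T_n(u,v)=\frac1n\sum_j\Big\{\frac{u^3}6\mu_j\Psi_n+u\nabla_j^2\big(a_j(2)\Psi_n\big)\Big\}.
$$
With $\ell_j=\frac12u^2\nabla_jG_n+v\nabla_jX$, we have $\nabla_j\Psi_n=\ell_j\Psi_n$, and hence
$$
\mathfrak T_n=\frac1n\sum_j\Big[\frac{u^3}6\mu_j+u\big\{\nabla_j^2a_j(2)+2\ell_j\nabla_ja_j(2)+a_j(2)(\ell_j^2+\nabla_j\ell_j)\big\}\Big]. \tag{4.1}
$$
This is a polynomial of degree at most five with regular coefficients.

**Proposition 4.1.** *Under* [A](i),
$$
\big|E[e^{uV_n+vX}]-E[\Psi_n(1+r\mathfrak T_n(u,v))]\big|\le C\min\{r\lambda^5,\ r^2\lambda^{10}\}.
$$

*Proof.* The left side is at most $C(1+r\lambda^5)$, which settles the case $r\lambda^5\ge1$. Assume $r\lambda^5<1$. For $1\le k\le n+1$, let
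$$
\Phi_k=\exp\Big(vX+ur\sum_{h<k}A_h(\xi_h)+\frac{u^2}{2n}\sum_{h\ge k}g_h\Big).
$$
Then $\Phi_1=\Psi_n$, $\Phi_{n+1}=e^{uV_n+vX}$ and $|\Phi_k|\le1$.

In the exponent of $\Phi_k$, an operator $\nabla_j$ with $j\ge k$ acts only on $X$ and the weights. By Lemma 3.1, every iterated derivative of the exponent in such directions is $O(\lambda^2)$ in every $L^p$. Thus, for regular $b$,
$$
\|\nabla_{k_1}\cdots\nabla_{k_i}(b\Phi_k)\|_p\le C\lambda^{2i}\qquad(k_1,\dots,k_i\ge k). \tag{4.2}
$$

*One replacement.* The function
$$
[0,1]\ni\theta\mapsto\Phi_k\exp\big(\theta ruA_k(\xi_k)-\tfrac12(\theta ru)^2g_k\big)
$$
joins $\Phi_k$ to $\Phi_{k+1}$ and has modulus at most one. Its fifth derivative is the function itself times $(ru)^5$ times a polynomial in $A_k(\xi_k)$, $g_k$ and $\theta ru$. Since $|ru|\le1$, Taylor's formula gives
$$
\Phi_{k+1}-\Phi_k=\Phi_k\sum_{d=1}^4(ru)^d\sum_{l\ge0}c_k(d,l)H_l(\xi_k)+O(r^5\lambda^5) \tag{4.3}
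$$
in every $L^p$. Here the finite sum $\sum_lc_k(d,l)H_l$ is the Hermite expansion of the coefficient of $\tau^d$ in $\exp(\tau A_k-\tau^2g_k/2)$. Each $c_k(d,l)$ is a polynomial in the weights and is therefore regular.

For $d=1,2,3$, the polynomials being expanded are
$$
A_k,\qquad \tfrac12(A_k^2-g_k),\qquad \tfrac16(A_k^3-3g_kA_k).
$$
Since $\min\mathcal Q\ge2$ and $g_k=\mathsf m[A_k^2]$, we have $c_k(d,l)=0$ whenever $d+l<3$. For $d+l=3$,
$$
c_k(1,2)=a_k(2),\qquad c_k(2,1)=\mathsf m[A_kA_k']=0,\qquad c_k(3,0)=\mu_k/6, \tag{4.4}
$$
where the middle coefficient vanishes by (2.1).

Let $b$ be regular, and let either $m=0$, or $m=2$ and $j>k$. Multiply (4.3) by $r^{-m}bH_m(\xi_j)$, take expectations and apply (3.2):
$$
\begin{aligned}
&E[\nabla_j^m(b\Phi_{k+1})]-E[\nabla_j^m(b\Phi_k)]\\
&\qquad=\sum_{\substack{1\le d\le4\\ d+l\ge3}}r^{d+l}u^dE\big[\nabla_k^l\nabla_j^m\big(b\,c_k(d,l)\Phi_k\big)\big]+O(r^{5-m}\lambda^5).
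\end{aligned}\tag{4.5}
$$
By (4.2) and $d\ge1$, the term $(d,l)$ is $O\big((r\lambda^2)^{d+l}\lambda^{2m-1}\big)$. Recall that $r\lambda^2\le1$.

*Summation.* We use (4.5) twice. First take $b=1$ and $m=0$, and sum over all $k$. The terms with $d+l\ge4$ and the remainders total $O(r^2\lambda^7)$. By (4.4),
$$
E[e^{uV_n+vX}]-E[\Psi_n]=\frac rn\sum_jE\Big[\frac{u^3}6\mu_j\Phi_j+u\nabla_j^2\big(a_j(2)\Phi_j\big)\Big]+O(r^2\lambda^7). \tag{4.6}
$$
Next, the whole right side of (4.5) is $O(r^3\lambda^{5+2m})$. Summing over $k<j$ gives
$$
E[\nabla_j^m(b\Phi_j)]=E[\nabla_j^m(b\Psi_n)]+O(r\lambda^{5+2m})\qquad(m=0,2).
$$
So $\Phi_j$ can be replaced by $\Psi_n$ in (4.6) at a total cost of $O(r^2\lambda^{10})$. ∎

### 4.2 The limit of the random symbol

**Lemma 4.2.** *Under* [A], *the coefficients of $\mathfrak T_n$ converge to those of $\mathfrak S$ in every $L^p$.*

*Proof.* Put $k=\lceil nt\rceil$. The sequences in [A](ii) are bounded in every $L^p(dP\,dt\,ds)$, so they converge in all these spaces. The same holds for $\nabla_kX\to D_tX$, because interval averages of an $L^2$ function converge to it in $L^2$. Differentiating $G_n$ and using Hölder's inequality, we obtain
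$$
\nabla_kG_n\to\dot G(t):=2\sum_qq!\int_0^1a(s,q)\mathring a(t,s,q)\,ds,\qquad \nabla_k^2G_n\to\ddot G(t)
$$
in every $L^p(dP\,dt)$.

To identify $\dot G$, take $F\in\mathbb D^\infty$ and $h\in L^2[0,1]$. Let $h_n=\sum_jn\langle h,1_j\rangle1_j$, so that $h_n\to h$. Since $G_n\to G$ in $L^2$,
$$
E\Big[F\int_0^1h(t)\nabla_{\lceil nt\rceil}G_n\,dt\Big]=E[G_n\delta(Fh_n)]\to E[G\delta(Fh)]=E[F\langle DG,h\rangle].
$$
Hence $\dot G(t)=D_tG$ almost everywhere. Now write the average in (4.1) as an integral in $t$. By Hölder's inequality, its coefficients converge to those of (2.2). ∎

### 4.3 Fourier inversion

Let
$$
\mathcal R_n(f)=E[f(V_n,X)]-E\big[(1+r\mathfrak T_n(\partial_z,\partial_x))f(G_n^{1/2}\zeta,X)\big].
$$
Since $\min\{y,y^2\}\le y^{6/5}$ for $y\ge0$, Proposition 4.1 gives
$$
|\mathcal R_n(e^{uz+vx})|\le Cn^{-3/5}\lambda^6 .
$$
Let $f$ range over a bounded subset of $C_b^8$. Put $R=n^{1/20}$ and $f_1=f\,\chi(\cdot/R)$, where $\chi\in C_c^\infty(\mathbb R^2)$ equals one on the unit ball. The variables $V_n$, $G_n$, $X$ and the coefficients of $\mathfrak T_n$ have bounded moments of all orders. Markov's inequality therefore gives $\mathcal R_n(f-f_1)=O(n^{-1})$.

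By the Cauchy–Schwarz inequality and Plancherel's theorem,
$$
\int\lambda^6|\hat f_1|\le\Big(\int\lambda^{-4}\Big)^{1/2}\Big(\int\lambda^{16}|\hat f_1|^2\Big)^{1/2}\le CR .
$$
Fourier inversion now yields $\mathcal R_n(f_1)=O(n^{-3/5}R)=O(n^{-11/20})$. Thus $\mathcal R_n(f)=o(r)$.

It remains to replace $G_n$ and $\mathfrak T_n$ by their limits. For $\varphi\in C_b^2$, the heat equation gives
$$
\big|E[\varphi(G_n^{1/2}\zeta,X)-\varphi(G^{1/2}\zeta,X)\mid\mathcal F]\big|\le\tfrac12\|\partial_z^2\varphi\|_\infty|G_n-G|.
$$
Apply this to $f$ and its derivatives of order at most five. Replacing $G_n$ by $G$ costs $O(\|G_n-G\|_1+r\|G_n-G\|_2)=o(r)$. Replacing $\mathfrak T_n$ by $\mathfrak S$ costs $o(r)$ by Lemma 4.2. All the bounds are uniform in $f$, and Theorem 2.1 follows. ∎

### 4.4 Comparison with Yoshida's symbol

Abbreviate $a(t,2),\dot a(t,2),\ddot a(t,2),\ell(t)$ to $a,\dot a,\ddot a,\ell$. In our notation, the symbol in [14, Section 2.1] is the sum of
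$$
\begin{aligned}
\mathfrak S^{(1,0)}&=u\int_0^1(\ddot a+\dot a\ell)\,dt,\\
\mathfrak S^{(1,1)}&=uv\int_0^1\{a\ddot X_\infty+(\dot a+a\ell)D_tX\}\,dt,\\
\mathfrak S^{(3,0)}&=\frac{u^3}3\int_0^1\nu\,dt+\frac{u^3}2\int_0^1\{a\ddot G+(\dot a+a\ell)\dot G\}\,dt,
\end{aligned}
$$
where
$$
\nu(t)=\sum_{q_1,q_2,q_3}(q_1+q_2)(q_1-1)\,\mathsf m[H_{q_1-2}H_{q_2-1}H_{q_3-1}]\prod_{i=1}^3a(t,q_i).
$$
The Gaussian mean here is the constant term of the product formula, which is how [14] writes it.

Put $A=\sum_qa(t,q)H_q$ and $B=\sum_qa(t,q)H_{q-1}$. Every polynomial $\pi$ satisfies $\mathsf m[\pi'B]=\mathsf m[\pi A]$. Therefore
$$
\nu=\mathsf m[(A'B)'B]=\mathsf m[A'BA]=\tfrac12\mathsf m[(A^2)'B]=\tfrac12\mathsf m[A^3]=\tfrac12\mu .
$$
Since $\dot G(t)=D_tG$, the three symbols add up to (2.2).

## 5 Proof of Theorem 2.3

Assume [A$^\sharp$], with $\kappa\le1/2$ without loss of generality. We use the following standard facts [8, Chapters 1 and 2].

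- Multiplication in $\mathbb D^\infty$ and the maps $D:\mathbb D^\infty\to\mathbb D^\infty(\mathfrak H)$ and $\delta:\mathbb D^\infty(\mathfrak H)\to\mathbb D^\infty$ are continuous, and $\delta(FU)=F\delta(U)-\langle DF,U\rangle$.
- If $F\in\mathbb D^\infty$, then $DF=0$ a.s. on $\{F=0\}$. If $1/F$ has moments of all orders, then $1/F\in\mathbb D^\infty$.
- An $L^2$-limit of a bounded sequence in $\mathbb D^\infty$ belongs to $\mathbb D^\infty$.

### 5.1 Decay of the Fourier transforms

**Lemma 5.1.** *If $c$ ranges over a bounded subset of $\mathbb D^\infty$, the functions $(\mathsf z,\mathsf x)\mapsto E[c\Psi]$ form a bounded subset of the Schwartz space $\mathcal S(\mathbb R^2)$.*

*Proof.* Consider finite sums of functions $u^LE[c\Psi]$, with $L\ge0$ and $c$ bounded in $\mathbb D^\infty$. They are bounded, since $|u|^L|\Psi|\le C_LG^{-L/2}$. This class is closed under differentiation and under multiplication by $u$. It is also closed under multiplication by $v$, since duality with $K=DX/|DX|^2$ gives
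$$
vE[c\Psi]=E\big[\{\delta(cK)-\tfrac12u^2c\langle DG,K\rangle\}\Psi\big].
$$
Hence every Schwartz seminorm is bounded. ∎

**Lemma 5.2.** *There are random variables $\psi_n\in[0,1]$ such that, for every $L$,*
$$
P[\psi_n\ne1]=O(n^{-L}),\qquad \big|E[\psi_ne^{uV_n+vX}]\big|\le C_L\lambda^{-L}.
$$

*Proof.* Put $B_j=\sum_qa_j(q)H_{q-1}$ and $U_n=\sum_jB_j(\xi_j)1_j$. Since $|D^iU_n|^2=n^{-1}\sum_j|D^i(B_j(\xi_j))|^2$, the sequence $U_n$ is bounded in $\mathbb D^\infty(\mathfrak H)$. Hence
$$
V_n=\delta(U_n)+\frac1n\sum_{j,q}(\nabla_ja_j(q))H_{q-1}(\xi_j)
$$
is bounded in $\mathbb D^\infty$. Direct differentiation gives
$$
\begin{aligned}
\langle DX,U_n\rangle&=r^2\sum_j(\nabla_jX)B_j(\xi_j),\\
\langle DV_n,U_n\rangle&=r^2\sum_j(A_j'B_j)(\xi_j)+r^3\sum_{j,k,q}(\nabla_ja_k(q))H_q(\xi_k)B_j(\xi_j).
\end{aligned}
$$
The constant Hermite coefficients of $B_j$ and $A_j'B_j$ are $0$ and $g_j$. By Lemma 3.1 and (ii$^\sharp$), in every $L^p$,
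$$
\langle DX,U_n\rangle=O(r),\qquad \langle DV_n,U_n\rangle=G_n+O(r)=G+O(r).
$$
Consequently,
$$
\rho_n=\frac{\langle DV_n,U_n\rangle|DX|^2-\langle DV_n,DX\rangle\langle DX,U_n\rangle}{G|DX|^2}
$$
is bounded in $\mathbb D^\infty$ and equals $1+O(r)$ in every $L^p$. Set $\psi_n=\psi(\rho_n)$, where $\psi:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,1/2]$ and equals one on $[3/4,\infty)$. Markov's inequality proves the first assertion.

Choose $\vartheta\in C_b^\infty(\mathbb R)$ with $\vartheta(y)=1/y$ for $y\ge1/2$, and put
$$
\begin{aligned}
K_1&=\frac{\vartheta(\rho_n)}{G|DX|^2}\big(|DX|^2U_n-\langle DX,U_n\rangle DX\big),\\
K_2&=\frac{\vartheta(\rho_n)}{G|DX|^2}\big(\langle DV_n,U_n\rangle DX-\langle DV_n,DX\rangle U_n\big).
\end{aligned}
$$
Both are bounded in $\mathbb D^\infty(\mathfrak H)$. On $\{\rho_n>1/2\}$, their inner products with $(DV_n,DX)$ are $(1,0)$ and $(0,1)$, respectively. So if $F\in\mathbb D^\infty$ vanishes on $\{\rho_n\le1/2\}$, then
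$$
uE[Fe^{uV_n+vX}]=E[\delta(FK_1)e^{uV_n+vX}],\qquad vE[Fe^{uV_n+vX}]=E[\delta(FK_2)e^{uV_n+vX}].
$$
The variables $\delta(FK_i)=F\delta(K_i)-\langle DF,K_i\rangle$ again vanish on $\{\rho_n\le1/2\}$. Starting from $F=\psi_n$ and iterating proves the second assertion. ∎

### 5.2 Comparison of the densities

By (i$^\sharp$), the coefficients of $\mathfrak T_n$ are bounded in $\mathbb D^\infty$. By Lemma 4.2, those of $\mathfrak S$ therefore belong to $\mathbb D^\infty$. Lemma 5.1 shows that $p_n\in\mathcal S$, and that the functions $p_n^\circ$ defined by
$$
\hat p_n^\circ=E[\Psi(1+r\mathfrak T_n)]
$$
are bounded in $\mathcal S$. The functions $E[\Psi(\mathfrak T_n-\mathfrak S)]$ are also bounded in $\mathcal S$, and they tend to zero pointwise. By the Arzelà–Ascoli theorem, they tend to zero in $\mathcal S$. Thus
$$
r^{-1}(p_n^\circ-p_n)\to0\quad\text{in }\mathcal S(\mathbb R^2). \tag{5.1}
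$$

By Lemma 5.2, the measure $E[\psi_n1_{\{(V_n,X)\in\,\cdot\,\}}]$ has a continuous density $h_n$. We have two bounds:
$$
|\hat h_n-\hat p_n^\circ|\le Cn^{-1/2-\kappa}\lambda^{10},\qquad |\hat h_n-\hat p_n^\circ|\le C_L\lambda^{-L}\quad\text{for all }L.
$$
The first follows from Proposition 4.1, the estimate $E[1-\psi_n]=O(n^{-1})$, the inequality $|\Psi_n-\Psi|\le\lambda^2|G_n-G|$ and (ii$^\sharp$). The second follows from Lemmas 5.1 and 5.2.

Take their geometric mean, with weight $(1+\kappa)/(1+2\kappa)$ on the first and with $L$ large. This gives the integrable bound $Cn^{-1/2-\kappa/2}\lambda^{-3}$. Hence
$$
\|h_n-p_n^\circ\|_\infty=O(n^{-1/2-\kappa/2}).
$$

Let $f\in\mathcal E(M,\gamma)$ and $R=n^{\kappa/(4\gamma+8)}$. The integral of $|f|\,|h_n-p_n^\circ|$ over the ball of radius $R$ is $O(R^{\gamma+2}n^{-1/2-\kappa/2})=o(r)$. Over the complement it is $O(n^{-1})$, because $h_n$ and $|p_n^\circ|$ have bounded moments of all orders. Finally, Lemma 5.2 and the Cauchy–Schwarz inequality give
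$$
E[f(V_n,X)]-\int fh_n=E[(1-\psi_n)f(V_n,X)]=O(n^{-1}).
$$
These estimates are uniform in $f$. Together with (5.1), they prove Theorem 2.3. ∎

## 6 Two examples

These examples justify Remarks 2.2 and 2.4 and are not used in the proofs. Let $\chi:\mathbb R\to[0,1]$ be smooth, supported in $(-1/2,1/2)$ and equal to one on $[-1/4,1/4]$.

### 6.1 A rate in probability is insufficient

Take $\mathcal Q=\{2\}$, $X=0$ and $a_j(2)=1+\chi(w_1-m_n)$, where $m_n=(\log n)^{1/4}$. Conditions [A](i) and (ii) hold with $a=1$ and all other fields zero. We have $G=2$ and $P[G_n\ne G]\to0$, so $\sqrt n(G_n-G)\to0$ in probability.

Proposition 4.1 gives $E[\cos V_n]=E[e^{-G_n/2}]+O(r)$. However,
$$
e^{-1}-E[e^{-G_n/2}]\ge(e^{-1}-e^{-4})\,P[|w_1-m_n|\le1/4]=n^{-o(1)}.
$$
So the expansion fails for $f(z,x)=\cos z$.

### 6.2 Derivatives after time one must be controlled

Take $\mathcal Q=\{2,4\}$, $N=w_2-w_1$ and $T_n=(24n)^{-1/2}\sum_jH_4(\xi_j)$. For sequences $n_m\uparrow\infty$ and $\epsilon_m\downarrow0$ to be chosen, set
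$$
X=N+\sum_{m\ge2}\epsilon_m\chi(N-m)\arctan T_{n_m},\qquad a_j(2)=\sqrt{\frac{1-\beta_n^2}2},\qquad a_j(4)=\frac{\beta_n}{\sqrt{24}},
$$
where $\beta_{n_m}=m^{-1}\cos(N/\epsilon_m)$ and $\beta_n=0$ for all other $n$. The weights converge uniformly to constants, their derivatives vanish on $[0,1]$, and $G_n=G=1$.

The derivative kernels of each summand of $X$ are step functions. Hence, if each $\epsilon_m$ is small enough given $n_m$, the variable $X$ satisfies [A](i) on $[0,2]$ and $\ddot X_\infty$ exists. We may also ensure that $|X-N|\le1/8$ and that $D_tX\ge1/2$ on $(1,2)$. Every condition printed in [14] for the measurable case then holds.

Consider $f_m(z,x)=z\chi(4(x-m))\sin(x/\epsilon_m)\in\mathcal E(1,1)$. In $f_m(V_{n_m},X)$ we may replace $X$ by $N+\epsilon_m\arctan T_{n_m}$. As $\epsilon_m\to0$ with $n_m$ fixed, $N/\epsilon_m$ modulo $2\pi$ becomes uniform and independent of $N$ and the $\xi_j$. Averaging over this angle gives
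$$
E[f_m(V_{n_m},X)]\to\frac1{2m}E[\chi(4(N-m))]\;E\bigg[\frac{T_{n_m}^2}{(1+T_{n_m}^2)^{1/2}}\bigg].
$$
For fixed $m$, the right side stays away from zero as $n_m\to\infty$, by the central limit theorem. We can therefore choose first $n_m$ and then $\epsilon_m$ so that $E[f_m(V_{n_m},X)]\ge m\,n_m^{-1/2}$.

On the other hand, the leading term of $p_n$ is even in $z$, and the correction is $n^{-1/2}$ times a fixed Schwartz function. So $\int f_mp_n=O(n^{-1/2})$ uniformly in $m$, and the conclusion of Theorem 2.3 fails.
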